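\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tor}{\mathcal{I}}
\newcommand{\tw}{\mathbf{t}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title[Torelli groups of spin 5-manifolds]{A short computation of the Torelli groups of simply connected closed spin 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved that the Torelli group of a simply connected closed spin 5-manifold $M$ without 2-torsion in homology is $\Omega_6^{\mathrm{Spin}}(K(H_2(M),2))$, and that Dehn twists generate it. We give a short proof which uses neither the obstruction theory of modified surgery nor the integral homology of $K(\Z/p^r,2)$. It rests on three facts: a null-bordism of a mapping torus can be reglued into an $h$-cobordism, the mapping torus of a Dehn twist is bordant to $\CP^3$, and maps from $\CP^3$ generate the bordism group. A brief additional argument removes the hypothesis on torsion.
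\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed oriented smooth manifold $M$, write $\MCG(M)=\pi_0\mathrm{Diff}^+(M)$ for its \emph{mapping class group}. The \emph{Torelli group} $\Tor(M)$ is the kernel of the action of $\MCG(M)$ on $H_*(M)$. Throughout, $M$ is a simply connected closed spin 5-manifold with linking form $L_M$. Barden \cite{Bar65} determined the quotient $\MCG(M)/\Tor(M)$. Recently Jin \cite{Jin26} determined $\Tor(M)$, together with generators and the action of this quotient, under restrictions on the torsion of $H_2(M)$. The purpose of this paper is to give a simpler proof of Jin's theorem. The statements are in \ref{results}, and the two proofs are compared in \ref{methods}.

\subsection{The results}\label{results}

For a finitely generated abelian group $H$ put
\[\Omega(H)=\Omega_6^{\mathrm{Spin}}(K(H,2)).\]
This is a functor of $H$, and the resulting action of $\Aut(H)$ on $\Omega(H)$ is called the \emph{standard action}. For $u\in H$, let $c(u)\in\Omega(H)$ be the class of the map $\CP^3\to K(H,2)$ which sends $[\CP^1]$ to $u$.

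Fix a smooth map $\alpha\colon D^3\to\mathrm{SO}(3)$ which equals $1$ near $\partial D^3$ and generates $\pi_3(\mathrm{SO}(3))$. Since $M$ is simply connected and spin, every $u\in H_2(M)$ is represented by an orientation preserving embedding $S^2\times D^3\hookrightarrow M$. The \emph{Dehn twist} $\tw_u$ is given by $(x,y)\mapsto(\alpha(y)x,y)$ on $S^2\times D^3$ and by the identity elsewhere. The following theorem holds for any choice of embeddings, so it shows in particular that the isotopy class of $\tw_u$ depends only on $u$.

\begin{Thm}\label{thm:main}
Let $M$ be a simply connected closed spin 5-manifold, and let $H=H_2(M)$.
\begin{itemize}
\item[(1)] The action on $H$ gives an exact sequence
\[0\to\Tor(M)\to\MCG(M)\to\Aut(H,L_M)\to1.\]
\item[(2)] Taking mapping tori defines an isomorphism $\rho\colon\Tor(M)\to\Omega(H)$ with $\rho(\tw_u)=c(u)$. If $e_1,\dots,e_n$ generate $H$, then $\Tor(M)$ is generated by
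\begin{equation}\label{eq:twists}
\tw_{e_i},\ \tw_{2e_i};\qquad \tw_{e_i+e_j},\ \tw_{2e_i+e_j}\quad(i<j);\qquad \tw_{e_i+e_j+e_k}\quad(i<j<k).
\end{equation}
\item[(3)] Under $\rho$, the conjugation action of $\Aut(H,L_M)$ on $\Tor(M)$ becomes the standard action.
\end{itemize}
\end{Thm}

This is \cite[Theorem 1.1]{Jin26}, except that there (2) assumes that $H$ has no 2-torsion, and (3) that it has no 2- or 3-torsion. Part (1) is Barden's theorem, which we quote, as Jin does.

We also recover the decomposition of $\Tor(M)$ into cyclic groups found in \cite[Section 5.3]{Jin26}. In additive notation, set
\begin{gather*}
\ff_i=\tw_{e_i},\qquad \ff_{i,i}=\tw_{2e_i}-8\tw_{e_i},\qquad \ff_{i,j}=\tw_{e_i+e_j}-\tw_{e_i}-\tw_{e_j}\quad(i<j),\\
\ff_{i,j,k}=\tw_{e_i+e_j+e_k}-\tw_{e_i+e_j}-\tw_{e_i+e_k}-\tw_{e_j+e_k}+\tw_{e_i}+\tw_{e_j}+\tw_{e_k}\quad(i\le j<k).
\end{gather*}

\begin{Cor}\label{cor:basis}
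Suppose $H_2(M)=\bigoplus_i(\Z/d_i)e_i$, where each $d_i$ is zero or prime to $6$. Then $\Tor(M)$ is the direct sum of the cyclic groups generated by the $\ff_*$. The summand generated by $\ff_*$ is $\Z/d$, where $d$ is the greatest common divisor of the $d_i$ with $i$ occurring in the subscript.
\end{Cor}

Jin's second theorem \cite[Theorem 1.2]{Jin26} follows quickly as well.

\begin{Cor}\label{cor:split}
For $M_g=\#^g(S^2\times S^3)$ we have $\MCG(M_g)\cong\Tor(M_g)\rtimes\mathrm{GL}_g(\Z)$. If $e_1,\dots,e_g$ is a basis of $H_2(M_g)$, then $\Tor(M_g)$ is free abelian on the twists \eqref{eq:twists}.
\end{Cor}

\begin{Rmk}
We record what is taken from earlier work.
\begin{itemize}
\item[(1)] The map $\rho$, the proof of its additivity and the lists of generators are those of \cite{Jin26}. The strategy of turning a null-bordism of a mapping torus into a pseudoisotopy is that of Kreck and Su \cite{KS19,KS25}.
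\item[(2)] Proposition \ref{prop:inj} is a direct proof of a special case of Kreck's cancellation theorem \cite[Theorems 4 and 5]{Kre99}. Its version for closed simply connected $2q$-manifolds with $q$ odd goes back to Freedman; see \cite[Theorem D]{Kre99}. Realizing symplectic matrices by diffeomorphisms of $\#^k(S^3\times S^3)$ is classical \cite{Wal63,Kre79}.
\item[(3)] The characteristic numbers in Section \ref{sec:bordism} are Wall's invariants of 6-manifolds \cite{Wal66}, and the groups $\Omega(H)$ were studied by Zhubr in his classification of such manifolds; see \cite{Zhu00}. For free $H$ we use the same spectral sequence as \cite[Section 3]{Jin26}, which follows a computation of Kreck for $H=\Z$.
\item[(4)] As we recall it, the Manifold Atlas page on simply connected 5-manifolds credits F.~Fang (1993) with a computation of $\Tor(M)$ in the absence of 2- and 3-torsion, and records the general bordism description as a conjecture of Crowley and Kreck. We have not been able to consult these sources, and we claim no priority for the statement of Theorem \ref{thm:main}.
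\end{itemize}
\end{Rmk}

\subsection{The methods}\label{methods}

In \cite{Jin26}, the injectivity of $\rho$ comes from Kreck's obstruction monoid $l_7$. Surjectivity is first proved for $M_g$, by computing the cohomology rings of mapping tori through Hopf invariants and Whitehead products. It is then carried over to $M$. That step uses a computation of the mapping class group of $\natural^g(S^2\times D^3)$ by modified surgery, Barden's description of $M$ as a twisted double, and the homology of $K(\Z/p^r,2)$.

We replace all of this by three geometric steps, each valid for arbitrary $H$.
\begin{itemize}
\item A null-bordism of a mapping torus can be built from 3- and 4-handles. Regluing it along the middle level by twists about 3-spheres makes these handles cancel (Proposition \ref{prop:inj}).
\item Surgery on 3-spheres removes the torsion from the homology of a 6-manifold. So it suffices to prove for free $H$ that the $c(u)$ generate $\Omega(H)$ (Proposition \ref{prop:onto}).
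\item The mapping torus of $\tw_u$ is bordant to an $S^2$-bundle over $S^4$, namely $\CP^3$ (Lemma \ref{lem:twist}).
\end{itemize}

Besides basic algebraic and differential topology and the low-dimensional spin bordism groups, we use the following classical results.
\begin{itemize}
\item[(A)] In a simply connected 6-manifold, every class in $H_3$ is represented by an embedded $S^3\times D^3$ in the interior. This combines the Hurewicz theorem, the Whitney trick and $\pi_2(\mathrm{SO}(3))=0$.
\item[(B)] Let $X$ be a compact 7-dimensional cobordism from $W_0$ to $W_1$ which is a product between $\partial W_0$ and $\partial W_1$. Suppose that $X,W_0,W_1$ are simply connected and that $H_j(X,W_i)=0$ for $j\le2$ and $i=0,1$. Then $X$ has a handle decomposition on $W_0$ with only 3- and 4-handles. This is handle trading, applied from both ends \cite{Sma62a,Wal71}.
\item[(C)] A simply connected $h$-cobordism of dimension at least $6$ is a product, extending a given product structure between the boundaries of its ends \cite{Sma62a}. Pseudoisotopic diffeomorphisms of a simply connected closed manifold of dimension at least $5$ are isotopic \cite{Cer70}.
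\item[(D)] Every automorphism of $(H_2(M),L_M)$ is induced by an orientation preserving diffeomorphism of $M$ \cite[Theorem 2.2]{Bar65}.
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:torus} constructs $\rho$ and studies its kernel. Section \ref{sec:bordism} finds generators of $\Omega(H)$. The proof of Jin's theorem is completed in \ref{sub:proof}, and the extension to manifolds with 2-torsion is in \ref{sub:two}. Corollary \ref{cor:split} is proved in Section \ref{sec:Mg}.

\section{The mapping torus construction}\label{sec:torus}

We often use the following consequences of the universal coefficient theorem. Let $Y$ be an oriented manifold with $H_1(Y)$ free. Then homotopy classes of maps $Y\to K(H,2)$ correspond to homomorphisms $H_2(Y)\to H$, and $Y$ is spin if and only if $w_2$ vanishes on $H_2(Y)$.

\subsection{Definition and formal properties}

Let $H=H_2(M)$ and fix a 5-disc $D\subset M$. Let $G$ be the discrete group of diffeomorphisms of $M$ which fix $D$ pointwise and act trivially on homology. By the disc theorem, $G\to\Tor(M)$ is onto.

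For $f\in G$ let $M_f=M\times I/(x,0)\sim(f(x),1)$. There are two conventions for orienting mapping tori; we choose one in Lemma \ref{lem:twist}, and until then either will do. By the Wang sequence, the inclusions induce isomorphisms $H\cong H_2(M_f)$ and $H_1(D\times S^1)\cong H_1(M_f)$. The first gives a map $\nu_f\colon M_f\to K(H,2)$ and shows that $M_f$ is spin. By the second, $M_f$ has exactly one spin structure whose restriction to $D\times S^1$ extends over $D\times D^2$. With this structure, put
\[\rho(f)=[M_f,\nu_f]\in\Omega(H).\]
Let $\theta_M\in\Omega(H)$ be the class of $(M\times S^1,\nu_{\mathrm{id}})$ with the nonbounding spin structure on $S^1$. Since $\Omega_1^{\mathrm{Spin}}=\Z/2$, we have $2\theta_M=0$.

\begin{Lem}\label{lem:formal}
The map $\rho\colon G\to\Omega(H)$ has the following properties.
\begin{itemize}
\item[(1)] It is a homomorphism.
\item[(2)] If a diffeomorphism $g$ of $M$ fixes $D$ pointwise, then $\rho(gfg^{-1})=g_*\rho(f)$.
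\item[(3)] If $f$ is isotopic to the identity, then $\rho(f)\in\{0,\theta_M\}$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Let $P\subset\mathbb{R}^2$ be a disc with two holes, and let $E\to P$ be the $M$-bundle with monodromies $f$ and $f'$ around the holes. It is a bordism from $M_f\sqcup M_{f'}$ to $M_{ff'}$. As before, $H\cong H_2(E)$ and $H_1(D\times P)\cong H_1(E)$. So the three maps to $K(H,2)$ extend over $E$, and so does the spin structure of $D\times P\subset D\times\mathbb{R}^2$. This structure is the chosen one on each boundary component, because each circle in $\partial P$ bounds a disc in $\mathbb{R}^2$.

(2) The map $g\times\mathrm{id}_I$ induces a spin diffeomorphism $M_f\to M_{gfg^{-1}}$, which acts on $H_2$ as $g_*$.

(3) An isotopy identifies $(M_f,\nu_f)$ with $(M\times S^1,\nu_{\mathrm{id}})$. One spin structure on $M\times S^1$ extends over $M\times D^2$, and the other gives $\theta_M$.
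\end{proof}

\subsection{Null-bordant mapping tori}

\begin{Lem}\label{lem:sp}
Let $Y$ be a simply connected compact oriented 6-manifold, and let $\Lambda$ be the quotient of $H_3(Y)$ by the radical of the intersection form. If the form on $\Lambda$ is unimodular, then every isometry of $\Lambda$ is induced by a diffeomorphism of $Y$ which is the identity near $\partial Y$.
\end{Lem}

\begin{proof}
The isometry group is an integral symplectic group, so it is generated by the transvections $z\mapsto z\pm(z\cdot a)a$ \cite[Chapter 6]{FM12}. Represent $a$ by an embedded $S^3\times D^3$, using (A). Regard $S^3$ as the unit quaternions, and take a smooth map $\gamma\colon D^3\to S^3$ which equals $1$ near $\partial D^3$ and has degree one. Let $T$ be given by $(x,y)\mapsto(\gamma(y)x,y)$ on $S^3\times D^3$ and by the identity elsewhere.

Any class $z$ is represented by a cycle which meets $S^3\times D^3$ in discs $\{x\}\times D^3$, and their signed number is the intersection number of $z$ with $a$. For each such disc $\Delta$, the cycle $T\Delta-\Delta$ projects to $S^3$ with degree one, so it represents $a$. Hence $T$ and $T^{-1}$ induce the two transvections along $a$.
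\end{proof}

\begin{Prop}\label{prop:inj}
If $f\in G$ and $\rho(f)=0$, then $f$ is isotopic to the identity.
\end{Prop}

\begin{proof}
Let $(X,\nu)$ be a connected spin null-bordism of $(M_f,\nu_f)$. Spin surgeries on circles make $X$ simply connected. The kernel of $\nu_*\colon H_2(X)\to H$ is then generated by finitely many disjoint embedded 2-spheres. Their normal bundles are trivial because $X$ is spin, and surgery on them kills this kernel. So we may assume that $X$ is simply connected and that the inclusion of a fibre induces an isomorphism $H_2(M)\to H_2(X)$.

Regard $X$ as a cobordism from $W_0=M\times[\frac14,\frac12]$ to $W_1=M\times[\frac34,1]$. The rest of $M_f$ is a product between $\partial W_0$ and $\partial W_1$, which identifies them by
\begin{equation}\label{eq:sides}
(x,\tfrac12)\mapsto(x,\tfrac34),\qquad(x,\tfrac14)\mapsto(f(x),1).
\end{equation}
By (B) we can write $X=X_0\cup_YX_1$, where $X_i$ is obtained from $W_i\times I$ by attaching $k_i$ handles of index $3$.

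The attaching 2-spheres are null-homotopic in $W_i$, since $\pi_2(W_i)\to\pi_2(X)$ is injective. Homotopic embeddings of a closed surface in a 6-manifold are isotopic by general position, so these spheres form a trivial link. Their framings are standard, as $\pi_2(\mathrm{SO}(4))=0$. Therefore
\[Y\cong W_i\,\#\,k_i(S^3\times S^3)\qquad(i=0,1),\]
and the belt spheres of $X_i$ consist of one factor from each summand $S^3\times S^3$.

The intersection form of $W_i\cong M\times I$ is zero. So the lattice $\Lambda=H_3(Y)/\mathrm{radical}$ is unimodular of rank $2k_0=2k_1$. Moreover, the belt spheres $a_r$ of $X_0$ extend to a symplectic basis $(a_r,a_r')$ of $\Lambda$, and the belt spheres $b_r$ of $X_1$ extend to a symplectic basis $(b_r,b_r')$. By Lemma \ref{lem:sp}, the isometry $b_r\mapsto a_r'$, $b_r'\mapsto-a_r$ is induced by a diffeomorphism $g$ of $Y$ which is the identity near $\partial Y$.

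Form $X'=X_0\cup_gX_1$. It is simply connected and has the same boundary as $X$. Relative to $W_0$, it has 3-handles with belt spheres $a_r$ and 4-handles with attaching spheres $g(b_s)$. Since $a_r\cdot g(b_s)=\delta_{rs}$, we get $H_*(X',W_0)=0$, so $X'$ is an $h$-cobordism. By (C), the identification \eqref{eq:sides} extends to a diffeomorphism $W_0\to W_1$. This is a pseudoisotopy from the identity to $f$, and Cerf's theorem gives an isotopy.
\end{proof}

\section{Spin bordism of Eilenberg--MacLane spaces}\label{sec:bordism}

For $u,v,w\in H$ define the following elements of $\Omega(H)$:
\begin{gather*}
\varepsilon(u)=c(2u)-8c(u),\qquad c(u,v)=c(u+v)-c(u)-c(v),\\
c(u,v,w)=c(u+v,w)-c(u,w)-c(v,w).
\end{gather*}
Recall that for $q=0,\dots,6$ the group $\Omega_q^{\mathrm{Spin}}$ is $\Z,\Z/2,\Z/2,0,\Z,0,0$, and that $\Omega_4^{\mathrm{Spin}}$ is generated by the K3 surface, which has $p_1=-48$ \cite{Mil63}. In particular $\Omega(0)=0$, so zero homomorphisms induce zero on $\Omega$, and $c(0)=0$.

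\subsection{Free abelian groups}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. Put $K=K(\Z^n,2)=(\CP^\infty)^n$, and let $x_1,\dots,x_n\in H^2(K)$ be the dual basis. A class $[N,\nu]\in\Omega(\Z^n)$ has \emph{characteristic numbers} $x_ix_jx_k$ and $p_1x_i$, obtained by evaluating $\nu^*(x_ix_jx_k)$ and $p_1(N)\nu^*x_i$ on $[N]$. Here indices may repeat. Since $p_1(\CP^3)$ is four times the square of a generator, the numbers of $c(u)$ for $u=\sum u_ie_i$ are
\begin{equation}\label{eq:numbers}
x_ix_jx_k=u_iu_ju_k,\qquad p_1x_i=4u_i.
\end{equation}
This gives the following table.
\begin{equation}\label{eq:table}
\begin{array}{ll|l}
\text{class}&&\text{all nonzero numbers}\\ \hline
c(e_i)&&x_i^3=1,\quad p_1x_i=4\\
\varepsilon(e_i)&&p_1x_i=-24\\
c(e_i,e_j)&i<j&x_i^2x_j=x_ix_j^2=1\\
c(e_i,e_i,e_j)&i<j&x_i^2x_j=2\\
c(e_i,e_j,e_k)&i<j<k&x_ix_jx_k=1
\end{array}
\end{equation}

\begin{Prop}\label{prop:free}
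The group $\Omega(\Z^n)$ is free abelian on the classes \eqref{eq:table}, and its elements are determined by their characteristic numbers.
\end{Prop}

\begin{proof}
The listed classes have linearly independent characteristic numbers, so it suffices to show that they generate.

On a closed spin 6-manifold, $Sq^2\colon H^4\to H^6$ vanishes by Wu's formula. Since $Sq^2(x_ix_j)=x_i^2x_j+x_ix_j^2$, the numbers $x_i^2x_j$ and $x_ix_j^2$ always have the same parity. By the table, any class can therefore be changed by a combination of listed classes so that all its numbers $x_ix_jx_k$ vanish. It then lies in $A=\ker(\Omega(\Z^n)\to H_6(K))$. We show that the $\varepsilon(e_i)\in A$ generate $A$.

Consider the Atiyah--Hirzebruch spectral sequence $E^2_{p,q}=H_p(K;\Omega_q^{\mathrm{Spin}})$. Only $E^2_{2,4}$ and $E^2_{4,2}$ contribute to $A$. The first contributes the subgroup $A_0$ generated by the $n$ maps $S^2\times\mathrm{K3}\to S^2\xrightarrow{e_i}K$, and $A/A_0=E^\infty_{4,2}$. The differential $E^2_{6,1}\to E^2_{4,2}$ is dual to $Sq^2\colon H^4(K;\Z/2)\to H^6(K;\Z/2)$ \cite[Lemma, p.~751]{Tei93}. The kernel of this operation is spanned by the $x_i^2$, so $|A/A_0|\le2^n$.

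Let $p=(p_1x_1,\dots,p_1x_n)\colon A\to\Z^n$. It sends the generators of $A_0$ to the vectors $-48e_i$, so it maps $A_0$ isomorphically onto $48\Z^n$. It sends $\varepsilon(e_i)$ to $-24e_i$, so the target of the surjection
\[A/A_0\longrightarrow p(A)/48\Z^n\]
contains $24\Z^n/48\Z^n$, which has order $2^n$. Hence this surjection is bijective and $p(A)=24\Z^n$. Thus $p\colon A\to24\Z^n$ is an isomorphism, and the $\varepsilon(e_i)$ generate $A$.
\end{proof}

\subsection{Arbitrary groups}

\begin{Prop}\label{prop:onto}
A surjection $\Z^n\to H$ induces a surjection $\Omega(\Z^n)\to\Omega(H)$. So if $e_1,\dots,e_n$ generate $H$, then the classes \eqref{eq:table} generate $\Omega(H)$.
\end{Prop}

\begin{proof}
By spin surgeries on 0- and 1-spheres, any class in $\Omega(H)$ has a representative $(N,\nu)$ with $N$ connected and simply connected. Among these, choose one for which the torsion subgroup of $H_3(N)$ has the least order.

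Suppose $a\in H_3(N)$ is a nonzero torsion element. Represent it by an embedded $S^3\times D^3$, and let $Z$ be the trace of the corresponding surgery, with other end $N'$. Then
\[N\cup e^4\simeq Z\simeq N'\cup e^3.\]
The first description shows that the spin structure and $\nu$ extend over $Z$, and that $H_3(Z)=H_3(N)/\langle a\rangle$. The second shows that $N'$ is connected and simply connected, and that $H_3(N')$ injects into $H_3(Z)$. So $N'$ gives a representative with a smaller torsion subgroup, a contradiction.

Thus $H^3(N)\cong H_3(N)$ is torsion-free, and so $H_2(N)$ is free. The homomorphism $\nu_*\colon H_2(N)\to H$ therefore lifts to $\Z^n$, and $\nu$ lifts up to homotopy to $K(\Z^n,2)$.
\end{proof}

The next statement is needed only for Corollary \ref{cor:basis}.

\begin{Prop}\label{prop:orders}
Let $H=\bigoplus_i(\Z/d_i)e_i$, with each $d_i$ zero or prime to $6$. Then $\Omega(H)$ is the direct sum of the cyclic groups generated by the classes \eqref{eq:table}. Each class generates $\Z/d$, where $d$ is the greatest common divisor of the $d_i$ over its indices.
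\end{Prop}

\begin{proof}
By \eqref{eq:numbers} and Proposition \ref{prop:free}, for free groups $\varepsilon$ is additive, $c(u,v,w)$ is symmetric and trilinear, and
\[c(du,v)=d\,c(u,v)+\tfrac{d(d-1)}2\,c(u,u,v),\qquad c(du)=d\,c(u)+\tfrac{d(d^2-1)}6\,c(u,u,u).\]
By naturality the same holds for $H$. If $du=0$ with $d$ prime to $6$, then $d$ divides both fractions, so $d$ annihilates $\varepsilon(u)$, $c(u,v,w)$, $c(u,v)=c(v,u)$ and $c(u)$. Hence each listed class is annihilated by its greatest common divisor.

Conversely, on $K(H,2)$ the class $x_i$ is defined modulo $d_i$. So each characteristic number is defined on $\Omega(H)$ modulo the greatest common divisor belonging to its indices. Suppose a combination of the classes \eqref{eq:table} vanishes. Evaluate in turn $x_i^3$, $p_1x_i$, $x_ix_j^2$, $x_i^2x_j$ and $x_ix_jx_k$. Multiplication by $24$ and by $2$ is injective modulo each divisor that occurs. We find, row by row, that every coefficient is a multiple of the corresponding divisor.
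\end{proof}

\section{Torelli groups of spin 5-manifolds}\label{sec:torelli}

We return to $H=H_2(M)$.

\subsection{The mapping torus of a Dehn twist}

After an isotopy, the submanifold $V=S^2\times D^3$ used to define $\tw_u$ misses $D$. Put $C=M\setminus\mathrm{int}\,V$. By general position, $C$ is simply connected and $H_2(C)\to H$ is onto. So $\tw_u$ acts trivially on $H$, hence also on $H_3(M)\cong\mathrm{Hom}(H,\Z)$. Thus $\tw_u\in G$.

\begin{Lem}\label{lem:twist}
For one of the two conventions for orienting mapping tori, $\rho(\tw_u)=c(u)$ for all $M$ and $u$.
\end{Lem}

\begin{proof}
Write $t=\tw_u$, so that $M_t=V_t\cup(C\times S^1)$, where $V_t$ is the mapping torus of $t|_V$. Since $C$ is simply connected and contains $D$, the spin structure and the map $\nu_t$ extend from $C\times S^1$ over $C\times D^2$. Attaching $C\times D^2$ to $M_t\times I$ along $C\times S^1\times\{1\}$ therefore gives a spin bordism over $K(H,2)$ from $M_t$ to
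\[E=V_t\cup(S^2\times\partial D^3\times D^2).\]
This manifold is an $S^2$-bundle over $(D^3\times S^1)\cup(\partial D^3\times D^2)=S^4$, and the map to $K(H,2)$ sends the class of a fibre to $u$.

The bundle is obtained by cutting the trivial bundle along $D^3\times\{\mathrm{pt}\}$ and regluing by $\alpha$. So its clutching function generates $\pi_3(\mathrm{SO}(3))=\pi_3(S^3)$, and it is associated with the Hopf bundle $S^7\to S^4$. Hence $E\cong S^7/S^1=\CP^3$, and a fibre is a projective line. Composing with complex conjugation if necessary, we may assume that the oriented fibre represents $[\CP^1]$.

It follows that $\rho(t)=\pm c(u)$. The sign does not depend on $M$ or on the embedding, because the oriented manifold $E$ does not. We choose the convention which makes it positive.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

\begin{Lem}\label{lem:theta}
The class $\theta_M$ is zero.
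\end{Lem}

\begin{proof}[Proof when $H$ has no 2-torsion]
Write $H=\Z^g\oplus T$ with $T$ of odd order. The reduced homology groups of $K(T,2)$ are finite of odd order, by Serre's theory of classes. So $K(\Z^g,2)\to K(H,2)$ is an isomorphism on 2-local homology, and hence on 2-local spin bordism. Since $\Omega(\Z^g)$ is free, $\Omega(H)$ has no 2-torsion. But $2\theta_M=0$.
\end{proof}

This case covers all manifolds in parts (2) and (3) of Jin's theorem. The remaining case is proved in \ref{sub:two}.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:basis}]
By Poincar\'e duality, a mapping class which acts trivially on $H$ lies in $\Tor(M)$. So (1) is (D).

By Lemmas \ref{lem:formal} and \ref{lem:theta}, $\rho$ descends to a homomorphism $\Tor(M)\to\Omega(H)$. It is injective by Proposition \ref{prop:inj}. In particular $\Tor(M)$ is abelian. The elements $\ff_*$ are combinations of the twists \eqref{eq:twists}, and by Lemma \ref{lem:twist} their images are the classes \eqref{eq:table}. These classes generate $\Omega(H)$ by Proposition \ref{prop:onto}. So $\rho$ is an isomorphism and the twists \eqref{eq:twists} generate $\Tor(M)$, which proves (2).

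Every mapping class has a representative fixing $D$ pointwise, so (3) is Lemma \ref{lem:formal}(2). Finally, $\rho$ turns Proposition \ref{prop:orders} into Corollary \ref{cor:basis}.
\end{proof}

\subsection{Manifolds with 2-torsion}\label{sub:two}

Here we use two more classical facts. First, $M$ is a connected sum of copies of $S^2\times S^3$ and of simply connected spin manifolds with $H_2\cong(\Z/k)^2$ for various $k$ \cite{Sma62b}. Second, since $M$ is spin, $L_M(x,x)=0$ for every torsion class $x$ \cite{Wal62,Bar65}.

\begin{proof}[Proof of Lemma \ref{lem:theta} in general]
Over $K(H,2)$, a connected sum is spin bordant to the disjoint union of its summands. So $\theta_M$ is the sum of the images of the classes $\theta$ of the summands. By the case already proved, we may assume $H=(\Z/k)^2$ with $k=2m$ even.

Let $q\colon\Z^2\to H$ be the reduction, and let $i_1,i_2\colon\Z/k\to H$ be the inclusions. By Proposition \ref{prop:onto},
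\[\theta_M=i_{1*}\omega_1+i_{2*}\omega_2+q_*\omega,\]
where $\omega_1,\omega_2\in\Omega(\Z/k)$ and $\omega\in\Omega(\Z^2)$ is a combination of $c(e_1,e_2)$ and $c(e_1,e_1,e_2)$. The only characteristic numbers of $\omega$ which can be nonzero are $x_1^2x_2$ and $x_1x_2^2$. Modulo $k$ these two numbers are defined on $\Omega(H)$. They vanish on the images of $i_{1*}$ and $i_{2*}$, and on $\theta_M$, whose reference map factors through the 5-manifold $M$. So on $\omega$ they are divisible by $k$.

By \eqref{eq:numbers}, the classes
\[c(e_1,me_2)-c(e_1,-me_2),\qquad c(me_1,e_2)-c(-me_1,e_2)\]
have $x_1^2x_2=k$ and $x_1x_2^2=k$ respectively, and no other nonzero numbers. By Proposition \ref{prop:free}, $\omega$ is a combination of them. Both are killed by $q_*$, because $m=-m$ in $\Z/k$. Hence $\theta_M=i_{1*}\omega_1+i_{2*}\omega_2$.

The group $\mathrm{SL}_2(\Z/k)$ preserves the alternating form $L_M$. By (D) its elements are induced by orientation preserving diffeomorphisms of $M$, so it fixes $\theta_M$. The homomorphisms $\mathrm{pr}_1$, $\mathrm{pr}_2$ and $\mathrm{pr}_1+\mathrm{pr}_2$ from $H$ to $\Z/k$ lie in one orbit of this group, so they send $\theta_M$ to the same class. This says that $\omega_1=\omega_2=\omega_1+\omega_2$. Thus $\omega_1=\omega_2=0$.
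\end{proof}

\section{The mapping class group of $M_g$}\label{sec:Mg}

\begin{proof}[Proof of Corollary \ref{cor:split}]
By Theorem \ref{thm:main} and Proposition \ref{prop:free}, $\Tor(M_g)$ is free abelian, and its rank equals the number of generators \eqref{eq:twists}. So these form a basis.

Let $U=\natural^g(S^2\times D^4)$, so that $\partial U=M_g$ and $H_2(M_g)\cong H_2(U)$. Let $\Gamma\subset\MCG(M_g)$ be the subgroup of classes which extend over $U$. We show that $\Gamma\to\mathrm{GL}_g(\Z)$ is bijective, which splits the extension.

Suppose $f\in G$ extends to a diffeomorphism $F$ of $U$. The inclusion of $(M_g)_f$ as the boundary of the mapping torus $U_F$ is an isomorphism on $H_1$ and $H_2$. So $\nu_f$ and the spin structure extend over $U_F$, and $\rho(f)=0$. This proves injectivity.

Let $h\in\mathrm{GL}_g(\Z)$. Represent the classes $h(e_i)$ by disjoint orientation preserving embeddings of $S^2\times D^4$ in $\mathrm{int}\,U$, and join these by thickened arcs. This gives an orientation preserving embedding $j\colon U\to\mathrm{int}\,U$ which induces $h$. By van Kampen's theorem and excision, $U\setminus\mathrm{int}\,j(U)$ is a simply connected $h$-cobordism, so it is a collar by (C). Hence $j$ is homotopic to an orientation preserving diffeomorphism of $U$, which proves surjectivity.
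\end{proof}

\end{document}
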